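# A SHORT PROOF OF THE GORDON–WU THEOREM ON TOROIDAL AND ANNULAR DEHN FILLINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Wu proved that exactly three hyperbolic 3-manifolds have an annular and a toroidal Dehn filling at distance 4 or more. We give a shorter proof. Much of their case analysis is replaced by one forbidden configuration, excluded by a point reflection of the boundary torus, and one count of edges in a disk. The bound $\Delta\le5$ is obtained along the way.

## §1. Introduction

Let $M$ be a compact, connected, orientable 3-manifold, and let $T_0$ be a torus in $\partial M$. For slopes $r_1,r_2$ on $T_0$, write $M(r_\alpha)=M\cup J_\alpha$ for the Dehn filling along $r_\alpha$, and $\Delta=\Delta(r_1,r_2)$ for the distance between the slopes. We call $M$ *hyperbolic* if, after its boundary tori are deleted, it carries a complete hyperbolic metric of finite volume with geodesic boundary. Such a manifold has no essential sphere, disk, annulus or torus, and this is all we use.

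Gordon [Go] showed that an annular and a toroidal filling of a hyperbolic manifold have distance at most 5. Gordon and Wu then found all the cases with distance 4 or 5. Let $M_1,M_2,M_3$ be the exteriors of the Whitehead link, the 2-bridge link of $3/10$, and the Whitehead sister link.

**Theorem 1.1** (Gordon–Wu [GW1]). *Let $M$ be hyperbolic, with an essential annulus in $M(r_1)$, an essential torus in $M(r_2)$, and $\Delta\ge4$. Then either*

*(1) $\Delta=4$ and $M$ is homeomorphic to $M_1$ or $M_2$; or*

*(2) $\Delta=5$ and $M$ is homeomorphic to $M_3$.*

*Conversely, each $M_i$ is hyperbolic and has slopes $r_1,r_2$, at distance $4,4,5$ for $i=1,2,3$, for which both fillings contain an essential annulus and an essential torus. These surfaces can be chosen to meet the attached solid torus once in $M_1(r_1)$, and twice in each of the other five fillings.*

We know of no proof other than the original one; the later papers [GW2, GW3, LT] quote the theorem. Like [GW1], we study the intersection graphs of a minimal annulus and a minimal torus. We take as known only background that [GW1] also draws from earlier papers, recalled in §2.

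The simplification comes mainly from Corollary 3.4, which forbids two adjacent families of maximal size in an annulus between loops of the torus graph. This one statement removes the main configuration when the torus has two punctures, and also the critical configuration when it has four. The generic case then reduces to a valency estimate and an Euler characteristic count. We do not need the separable graphs of [GW1], its case division by jumping number, or the bound $\Delta\le5$.

Several ideas are borrowed, although we supply their proofs.

- The count in Lemma 3.1 occurs in [GW1, Lemma 6.7], and in nearly the present form in [GW2, Lemma 2.3] and [LT, §5].
- Lemmas 2.2–2.4 go back to [Go], [Wu1] and [GW1].
- Lemma 5.2 follows [GW1, Lemma 4.4], and the use of full vertices in §6 follows [GW1, Lemma 6.5].
- The reflection in Lemma 3.3 is related to the symmetry behind [Go, Lemma 2.4].
- As in [GW1], we identify the manifolds by proving uniqueness and then exhibiting examples. We take the examples from Martelli and Petronio [MP].

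Section 2 sets up the graphs, and Section 3 contains the main lemmas. Section 4 treats the case that all vertices of the torus graph are parallel, and Section 5 the case of two antiparallel vertices. Section 6 shows that there are no other cases, so that at most four manifolds can occur. In Section 7 these turn out to be $M_1$ (twice), $M_2$ and $M_3$.

## §2. Preliminary Lemmas

Until the end of §6 we assume the hypotheses of Theorem 1.1. A toroidal slope has distance at most 3 from a reducible slope [Oh, Wu1], and at most 2 from a $\partial$-reducible slope [GL2]. An annular slope has distance at most 2 from a reducible slope [Wu2]. So both fillings are irreducible, and $M(r_1)$ is $\partial$-irreducible.

Choose an essential annulus $A\subset M(r_1)$ meeting $J_1$ in the least possible number $a$ of meridian disks $u_0,\dots,u_{a-1}$. Choose an essential torus $T\subset M(r_2)$ meeting $J_2$ in the least possible number $t$ of meridian disks $v_1,\dots,v_t$. The disks are numbered in order along the solid tori, with indices modulo $a$ and $t$.

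Put $F_A=A\cap M$ and $F_T=T\cap M$. After an isotopy their boundaries meet minimally, and every component of $F_A\cap F_T$ is essential in both surfaces. The arcs of intersection are the edges of graphs $\Gamma_A\subset A$ and $\Gamma_T\subset T$, whose vertices are the $u_i$ and the $v_j$. Neither graph has a trivial loop, and a disk face of either graph has interior disjoint from the other surface.

An edge *end* in $\partial u_i\cap\partial v_j$ has *label* $j$ in $\Gamma_A$ and label $i$ in $\Gamma_T$. Orient the $\partial u_i$ coherently on $T_0$, and likewise the $\partial v_j$, so that labels increase by one from each end to the next. The arcs between consecutive ends are *corners*. Two vertices are *parallel* if the core of the solid torus crosses the surface in the same direction at both, and *antiparallel* otherwise. An edge is *positive* if its vertices are parallel, and *negative* otherwise. Since $A$ is planar, we have:

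**(P)** *Disjoint paths in $A$ from $u$ to $u'$ meet $\partial u$ and $\partial u'$ in opposite cyclic orders if $u,u'$ are parallel, and in the same cyclic order if they are antiparallel.*

A *family* is a maximal set of mutually parallel edges. Along a positive family, the sum of the two labels of an edge is constant. Along a negative family their difference is constant, and is called the *shift*.

A *Scharlemann cycle* is the boundary of a disk face whose edges are all positive and all have the same *label pair* $\{i,i+1\}$. One of length two is an *S-cycle*. An S-cycle is *extended* if its edges are the middle two of four consecutive edges in a family.

In the next lemmas $\Gamma$ is either graph, $\Gamma'$ is the other, and $n$ is the number of vertices of $\Gamma'$. The first lemma collects the standard facts that we quote.

**Lemma 2.1.**

1. (Parity rule [CGLS, p. 279].) *An edge is positive in $\Gamma$ exactly when it is negative in $\Gamma'$. In particular, the two labels of a positive edge are distinct.*
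2. ([Go, Lemma 2.1].) *No two edges are parallel in both graphs.*
3. ([Go, Lemma 2.3].) *Any $n$ consecutive edges of a negative family of $\Gamma$ form disjoint cycles in $\Gamma'$, each essential in the surface containing $\Gamma'$.*
4. ([CGLS, proof of Lemma 2.5.2].) *If $\Gamma$ has a Scharlemann cycle, then the surface containing $\Gamma'$ separates, and the edges of the cycle do not lie in a disk in that surface.*
5. ([BZ, Lemma 2.9], [GL1, Theorem 3.2], [Wu2, Lemma 5.4].) *If $n\ge3$, then $\Gamma$ has no extended S-cycle.*
6. ([Wu2, Lemma 5.4].) *All Scharlemann cycles of $\Gamma_T$ have the same label pair.*
7. ([HM, Proposition 5.1].) *Every disk face of the subgraph of $\Gamma$ formed by all vertices and all positive edges with a given label contains a Scharlemann cycle.*

By Euler's formula, $\Gamma_T$ has at most $3t$ families, and at most four if it has two vertices and no loops. A graph with $q$ vertices in an annulus, with no monogon or bigon disk faces, has at most $3q-2$ edges.

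If $a=2$, at most two families join $u_0$ to $u_1$. These two vertices then carry equally many loops, so all loops are essential, and those at one vertex form a single family with consecutive ends.

**Lemma 2.2.** *Two S-cycles of $\Gamma_A$ with disjoint label pairs lie on the same side of $T$, and that side does not meet $\partial M(r_2)$.*

*Proof.* Adding bands in $J_2$ to the two bigons gives disjoint Möbius bands $B_1,B_2$, whose boundaries are essential on $T$. Let $V_i$ be a thin neighborhood of $B_i$. Pushing $T$ across $V_i$ removes two vertices.

If the bands are on opposite sides, push $T$ across both. Each new side is obtained from an old side by removing one $V_i$ and attaching the other along a parallel annulus, so it is homeomorphic to the old side. The new torus is therefore essential, contrary to the choice of $T$.

If both bands lie in a side that meets $\partial M(r_2)$, push across $V_1$ only. The new torus is incompressible, since otherwise its side containing $T$ would be a solid torus or lie in a ball. Neither side is a product, as one contains $B_2$ and the other contains $T$. This is the same contradiction. □

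**Lemma 2.3.** *Suppose $n\ge3$, and let $E$ be a positive family of $w$ edges in $\Gamma$.*

*(1) If $n$ is odd, then $w<n/2$. If $n$ is even, then $w\le n/2+1$, unless $\Gamma=\Gamma_A$, $4\mid t$, $w=t/2+2$, and $E$ contains two S-cycles with disjoint label pairs.*

*(2) Two edges of $E$ that share a label form an S-cycle.*

*Proof.* Let the $k$th edge have labels $\lambda+k$ and $\mu-k$. Suppose $2\le h\le2w$ and $h\equiv\mu-\lambda\pmod n$. If $h=2k$, the $k$th edge has equal labels, which is impossible. So $h=2k+1$, and edges $k,k+1$ form an S-cycle. As this is not extended, $h$ is $3$ or $2w-1$.

If $w>n/2$, such an $h$ exists, so $n$ is even by Lemma 2.1(4). If $w\ge n/2+2$, then $4,\dots,2w-2$ can avoid the class of $\mu-\lambda$ only if $w=n/2+2$ and both $3$ and $2w-1$ belong to it. The two resulting label pairs differ by $n/2$. Lemmas 2.1(6) and 2.2 now give (1).

In particular $w\le n$. So if edges $k\ne k'$ share a label, then $k+k'\equiv\mu-\lambda$. Thus $k+k'$ is $3$ or $2w-1$, which gives (2). □

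**Lemma 2.4.** *A negative family of $\Gamma_T$ has at most $a$ edges. If a negative family of $\Gamma_A$ has more than $t$ edges, then its shift generates $\mathbb Z/t$, and all vertices of $\Gamma_T$ are parallel.*

*Proof.* Let $e_0,\dots,e_n$ be consecutive edges of a negative family of $\Gamma$. The cycles in $\Gamma'$ formed by $e_0,\dots,e_{n-1}$ and by $e_1,\dots,e_n$ differ only in that $e_n$ replaces $e_0$. The vertices on each cycle are parallel, by the parity rule.

If $\Gamma'=\Gamma_T$ and there is just one cycle, we are done. Otherwise the cycles through $e_0$ and $e_n$ are essential in a common annulus, namely $A$, or $T$ cut along another cycle. Hence $e_0$ and $e_n$ cobound a disk. It contains no vertex, because every vertex lies on an essential cycle. This contradicts Lemma 2.1(2). □

A negative family of $\Gamma_T$ with exactly $a$ edges will be called *complete*.

**Lemma 2.5.** *Let $u_x,u_{x+1}$ be antiparallel, and let $Z$ be a set of corners of $\Gamma_T$ in the annulus of $T_0$ running from $\partial u_x$ to $\partial u_{x+1}$. Suppose that edges match the ends of $Z$ on $u_x$ with the ends of $Z$ on $u_{x+1}$, and that some S-cycle has its corners in $Z$. Then the resulting permutation of the cyclically ordered set $Z$ is the half-turn.*

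*Proof.* It preserves cyclic order by (P), and it interchanges the two corners of the S-cycle. □

**Lemma 2.6.** *Let $F$ be $F_A$ or $F_T$. Let $X$ be a regular neighborhood in $M$ of the union of $T_0$, $F$, and some disk faces on the other surface.*

*(1) If $F=F_A$ and the frontier of $X$ consists of annuli, then $M\cong X$.*

*(2) If $F=F_T$, the frontier cannot consist of spheres only. If it consists of spheres and one torus, then $M$ is homeomorphic to $X$ with the spheres capped off.*

*Proof.* In (1), the annuli have boundary parallel to $\partial A$, so they are incompressible. They are therefore boundary parallel, on the side away from $T_0$.

In (2), the spheres bound balls outside $X$, and $\partial M\ne T_0$ because $\partial A\neq\emptyset$. This proves the first statement. A single torus in the frontier separates $T_0$ from $\partial M-T_0$, so it is incompressible and hence boundary parallel. It is not parallel to $T_0$, since $F_T$ cannot lie in a collar of $T_0$. □

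## §3. Restrictions on the graphs

For a vertex $u$ of $\Gamma_A$, let $p(u)$ and $\nu(u)$ be the numbers of ends of positive and of negative edges at $u$. Thus $p(u)+\nu(u)=\Delta t$. If $\Gamma_T$ has Scharlemann cycles, with label pair $\{x,x+1\}$, we call $u_x$ and $u_{x+1}$ the *S-vertices*. They are antiparallel.

**Lemma 3.1.** *If $a\ge3$, then $\nu(u)\le2t$ for every $u$. If equality holds for some $u$, then $\Gamma_T$ has exactly $t$ Scharlemann cycles, all are S-cycles, and their edges are precisely the negative edges at each S-vertex.*

*Proof.* Let $s$ be the number of Scharlemann cycles of $\Gamma_T$. The positive edges of $\Gamma_T$ with label $i$ form a graph on $T$ with $t$ vertices and $\nu(u_i)$ edges. It has at least $\nu(u_i)-t$ disk faces, so Lemma 2.1(7) gives $\nu(u_i)\le t+s$.

If $s>0$, each Scharlemann cycle has at least two corners. As $a\ge3$, different corners of these cycles give different negative ends at an S-vertex $u_x$. Hence
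$$2s\le \nu(u_x)\le t+s,$$
and $s\le t$. Both assertions follow. □

**Lemma 3.2.** *If a complete family has shift $0$, then $a\le2$.*

*Proof.* The edges of the family are disjoint essential loops in $A$, one at each vertex. They arrange the vertices in a row. If $a\ge3$, some two adjacent edges $e,e'$ of the family are based at vertices $u,u'$, where $u$ is at an end of the row and $u'$ is not.

Close up $e$ by an arc of $\partial u$ to a curve $\gamma$ parallel in $F_A$ to a component of $\partial A$. The corners of the bigon between $e$ and $e'$ cut an annulus of $T_0$ into two rectangles. The bigon and one of these rectangles form an annulus from $\gamma$ to a curve $\gamma'$ made of $e'$ and an arc of $\partial u'$. Add the collar between $\gamma$ and $\partial A$, and push off. We obtain an annulus $B\subset M$ that runs from $\partial M-T_0$ to $\gamma'$ and meets $A$ only in $\gamma'$.

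The curve $\gamma'$ cuts $A$ into annuli $A'$ and $A''$, each containing a vertex. So $B\cup A'$ and $B\cup A''$ are incompressible annuli meeting $J_1$ fewer than $a$ times, and both are boundary parallel. A spanning arc of $A$ is homotopic to a product of spanning arcs of these two annuli. It is therefore homotopic, rel endpoints, into $\partial M(r_1)$. This is impossible since $A$ is essential. □

Let $v,v'$ be antiparallel vertices of $\Gamma_T$. A *strip* is an annulus in $T$, bounded by a loop at $v$ and a loop at $v'$, with no vertices or loops in its interior. The edges inside it form at most two families $E_1,E_2$, of sizes $m_1,m_2\le a$. Its *width* is $m=m_1+m_2$.

Number the ends on $\partial v$ in order as $[y]$, and those on $\partial v'$ as $[y]'$, where $y\in\mathbb Z/\Delta a$ reduces modulo $a$ to the label. After renumbering the $u_i$ cyclically, the ends inside the strip are $[0],\dots,[m-1]$ and $[c]',\dots,[c+m-1]'$ for some $c$. The boundary loops join $[-1]$ to $[m]$, and $[c-1]'$ to $[c+m]'$. The two families arrive at $v'$ in the reverse of their order at $v$. That is:

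**(3.1)** *A negative family whose ends on $v$ fill an interval $I$ joins these ends, in increasing order, to the interval $c+m-1-I$ on $v'$.*

In particular, $E_1$ and $E_2$ have shifts $c+m_2$ and $c-m_1$.

The basic example is the case where $t=2$ and the vertices are antiparallel; compare [Go, Lemma 5.2]. Both vertices then carry the same number $\ell$ of loops.

- If $\ell>0$, the loops form two families, with two strips between them. Rule (3.1), written for one strip, holds for the families in the other as well.
- If $\ell=0$, there are at most four families. By Lemma 2.4, $\Delta=4$ and there are four complete families, cutting $T$ into two squares. Drawing one diagonal at $v$ and one at $v'$ shows that (3.1) holds with $m=2a$.

**Lemma 3.3.** *(a) The families in a strip of width $2a$ have shift $0$.*

*(b) If $\Gamma_T$ has just two vertices, these are antiparallel, and there are no loops, then all four families have shift $0$.*

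*Proof.* In both cases the families are complete and have shift $c$. Number the ends on $v'$ so that $0\le c<a$, and suppose $c\ne0$. We list some paths in $\Gamma_A$ from $u_0$ to $u_c$ with disjoint interiors. The first three are:

- the edge $e\in E_1$, from $[0]$ to $[c+a]'$;
- the edge $e'\in E_2$, from $[a]$ to $[c]'$;
- the rest $P$ of the $E_1$-cycle through $e$, from $[2a]'$ to $[c]$.

In case (b), add the edges from $[2a]$ to $[c+3a]'$ and from $[3a]$ to $[c+2a]'$.

In case (a), add one path from $[2a]$ to $[c+2a]'$. It follows one boundary loop of the strip to $u_{-1}$, then the $E_1$-cycle from $u_{-1}$ to $u_{c-1}$, and then the other boundary loop. This cycle is disjoint from the one through $u_0$, because $u_{-1}$ and $u_0$ are antiparallel.

Give $T_0$ a flat metric in which $\partial v,\partial v'$ are geodesics and the $\partial u_i$ are equally spaced geodesics. Let $\rho$ be the point reflection interchanging $[0]$ and $[c+2a]'$. For every $y$ it interchanges
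$$[y]\longleftrightarrow[c+2a-y]'.$$
So $\rho$ maps $\partial u_0$ to $\partial u_c$, reversing orientation, and it carries the initial points of our paths onto their terminal points.

Since $u_0$ and $u_c$ are parallel, (P) shows that the permutation of the paths induced by $\rho$ preserves their cyclic order. It fixes $P$, so it is the identity. But it takes $e'$ to $e$, a contradiction. □

Lemmas 3.2 and 3.3 together give the following.

**Corollary 3.4.** *If $a\ge3$, then no strip has width $2a$.* □

## §4. The case that all vertices of $\Gamma_T$ are parallel

When we say that $M$ is *determined* in a given case, we mean that at most one manifold, up to homeomorphism, occurs in that case.

**Proposition 4.1.** *If all vertices of $\Gamma_T$ are parallel, then $t=1$, $a=2$, $\Delta=4$, and $M$ is determined.*

*Proof.* All edges of $\Gamma_A$ are negative, so $a\ge2$, and Lemma 3.1 gives $a=2$. Thus $\Gamma_A$ has $\Delta t$ edges in at most two families.

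Suppose $t\ge2$. One family has more than $t$ edges, so its shift generates $\mathbb Z/t$. Also $\Gamma_T$ has more than $3t$ edges, so it has a bigon, which is an S-cycle. By Lemma 2.5 the shift of every family of $\Gamma_A$ is $\Delta t/2$. Hence $t=2$ and $\Delta$ is odd. Now $\Gamma_T$ has at least ten edges and no loops, so some family contains three edges. Two of these are also parallel in $\Gamma_A$, a contradiction.

So $t=1$. The frontier $S$ of a neighborhood of $T_0\cup F_T$ is a closed surface of genus two, made of two copies of $F_T$ and an annulus. Take a bigon of $\Gamma_A$, with edges $e,e'$. Its boundary on $S$ runs along $e$ in one copy of $F_T$ and along $e'$ in the other, so it is nonseparating.

Three parallel edges in $\Gamma_A$ would give two such curves, which are disjoint and, by Lemma 2.1(2), not parallel. They would compress $S$ to a sphere, contrary to Lemma 2.6(2). Hence $\Delta=4$.

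One bigon compresses $S$ to a torus, so by Lemma 2.6(2) it determines $M$. The arcs $e,e'$ are disjoint, essential and nonparallel in the once-punctured torus $F_T$. Such an ordered pair of oriented arcs is unique up to homeomorphism. It fixes the boundary of the bigon up to twists in the annulus of $S$, and these twists extend over the collar of $T_0$. Thus $M$ is determined. □

## §5. The case that $\Gamma_T$ has two antiparallel vertices

We keep the notation $v,v',\ell,c$ of §3. When $\ell>0$, let $m\ge\bar m$ be the widths of the two strips, and use the wider one to number the ends. Then
$$m+\bar m+2\ell=\Delta a,$$
and the $k$th loop at $v$ joins $[-k]$ to $[m+k-1]$, for $1\le k\le\ell$. The loops at $v'$ are described in the same way, with $c$ added.

**Proposition 5.1.** *If $\ell=0$, then $\Delta=4$ and $M$ is determined.*

*Proof.* We saw in §3 that $\Delta=4$. By Lemma 3.3(b), each vertex of $\Gamma_A$ carries four essential loops and no other edges. No vertex can lie between the loops at $u_0$, so they are parallel and bound three S-cycles.

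Starting with the two adjacent ends of an outermost loop, list the ends around $u_0$ as $x_0,x_0',\dots,x_3,x_3'$, with $x_j\in\partial v$ and $x_j'\in\partial v'$. The loops join $x_j$ to $x'_{-j}$, with indices modulo 4. Since $\Delta=4$, the three curves $\partial u_0,\partial v,\partial v'$ with these marked points form a configuration on $T_0$ that is unique up to homeomorphism. The four loops cut $F_T$ into two disks. So a neighborhood $X$ of the union of $T_0$, $F_T$ and the three bigons is unique up to homeomorphism.

The frontier of a neighborhood of $T_0\cup F_T$ consists of two surfaces of genus two. The middle bigon meets one of them, and the outer bigons meet the other. All three boundary curves are nonseparating. The outer two are not parallel, as they run along different arcs of $F_T$. So the frontier of $X$ is a torus and a sphere, and Lemma 2.6(2) applies. □

**Lemma 5.2.** *If $\ell>0$, then $a=2$.*

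*Proof.* The parity rule gives $a\ge2$. Suppose $a\ge3$, and put $j=2a-m$. Corollary 3.4 gives $j>0$, and $m+\ell\ge\Delta a/2$ gives $j\le\ell$. If $j$ is odd, loop number $(j+1)/2$ has equal labels. If $j$ is even, loops $j/2$ and $j/2+1$ form an S-cycle, which is extended when $j\ge4$. Therefore $m=2a-2$. Since $\ell\le a/2+1$ by Lemma 2.3, we also get $\Delta=4$.

The first two loops at $v$ form an S-cycle with labels $-1,-2$, and those at $v'$ form one with labels $c-1,c-2$. By Lemma 2.1(6), $c\equiv0\pmod a$. As $A$ separates, the shifts $c+m_2$ and $c-m_1$ are even. So $\{m_1,m_2\}=\{a,a-2\}$, and the complete family has shift $\pm2$. It forms two disjoint essential cycles in $A$, one through all the even vertices and one through all the odd vertices.

The S-cycle at $v$ forms an essential curve $C$ through $u_{-1}$ and $u_{-2}$, lying between these two cycles. The region between $C$ and the even cycle is a disk. The only odd vertex it meets is $u_{-1}$, along a single arc. Hence every edge leaving $u_{-1}$ on this side of $C$ is negative.

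The ends of $C$ at $u_{-1}$ are $[-1]$ and $[2a-1]$. Since $\Delta=4$, they separate $[a-1]$ from $[3a-1]$ on $\partial u_{-1}$. Neither of the latter is an end of a loop of $\Gamma_T$, so both belong to positive edges of $\Gamma_A$. This is a contradiction. □

**Proposition 5.3.** *If $\ell>0$, then $\Delta$ is $4$ or $5$, and for each value $M$ is determined.*

*Proof.* We have $a=2$, and $u_0,u_1$ are antiparallel. The $2\ell$ loops of $\Gamma_T$ are the edges joining $u_0$ to $u_1$, so $\ell\le2$ by Lemma 2.1(2). All other edges are loops in $\Gamma_A$.

The loops at $u_i$ are nested, so they pair their ends by a reflection of $\partial u_i$. Thus if one of them joins $[y]$ to $[z]'$, the sum $y+z\in\mathbb Z/2\Delta$ depends only on $i$. It is even, since $y\equiv z\pmod 2$. By (3.1), this sum is $c+m-1$ for a family with one edge. It is $c+m-2$ and $c+m$ for the first and second edges of a family with two.

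Hence all negative families of $\Gamma_T$ have the same size, and if that size is 2, their first edges have the same label. Recall that $m+\bar m+2\ell=2\Delta\ge8$. Size 1 forces $m=\bar m=\ell=2$. For size 2, either $\bar m=0$ and $\ell\ge2$, or first edges start at both $[0]$ and $[m+\ell]$, and $\ell$ is even. In all cases $\ell=2$, and $m$ is 2 or 4.

The four ends of non-loop edges at $u_0$ are consecutive. The two on $\partial v$ are $[-2]$ and $[m]$, so these are successive points of $\partial v$ along $\partial u_0$. The numbers of successive points differ by $2d$, with $d$ prime to $\Delta$. So $m/2+1$ is prime to $\Delta$. This excludes $m=2$, for which $\Delta=4$. Therefore $m=4$, and $\Delta=4+\bar m/2$ is 4 or 5.

Orient the $\partial u_i$ so that the first of those four ends lies on $\partial v$. Number $\partial v'$ so that $[y]'$ immediately follows $[y]$. Comparing the four ends gives $\{c-2,c+4\}=\{-2,4\}$ modulo $2\Delta$, so $c=0$. All the edges are now known from (3.1) and the formula for the loops.

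The curves on $T_0$ are specified by the step $2d=\pm6$. The substitution $y\mapsto3-y$ changes its sign and preserves the list of edges. So $\Delta$ determines the curves and the edges up to homeomorphism. It then determines $F_A$, since the two monogon faces must be the ones containing $\partial A$.

The frontier of a neighborhood of $T_0\cup F_A$ consists of two twice-punctured tori. The S-cycle at $v$ meets one of them, and a triangular face in the wider strip meets the other. Both boundary curves are nonseparating, the second because it has an odd number of corners. Compressing along these faces leaves two annuli, and Lemma 2.6(1) applies. □

## §6. The generic case

Assume, for a contradiction, that $t\ge3$. By Proposition 4.1 and Lemmas 2.3 and 2.4, no family of $\Gamma_A$ has more than $t$ edges.

**Lemma 6.1.** $a\ge3$.

*Proof.* Each vertex of $\Gamma_A$ has at least $4t$ ends. If $a\le2$, this forces $a=2$, with a family of $t$ loops whose $2t$ ends are consecutive. Lemma 2.3 gives $t=4$, and then the middle two loops form an extended S-cycle. □

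Let $g^+$ and $g^-$ be the numbers of positive and negative families of $\Gamma_T$. Euler's formula and Lemmas 2.4 and 2.3(2) give
$$g^++g^-\le3t,\qquad p(u)\le2g^-,\qquad \nu(u)\le g^+\ \text{ if $u$ is not an S-vertex}.\tag{6.1}$$

The positive ends at $u$ fall into *sheaves*, one for each end of a positive family. Let $k(u)$ be the number of sheaves. Call $u$ *full* if $\nu(u)=0$.

**Lemma 6.2.** *Let $u$ be a vertex of $\Gamma_A$.*

*(1) If $u$ is full, then $k(u)\ge6$.*

*(2) If $p(u)\ge3t$, then $k(u)\ge4$.*

*(3) In all cases, $k(u)\ge3$.*

*Proof.* By Lemma 3.1, $p(u)\ge2t$. So all three statements hold if no positive family of $\Gamma_A$ has more than $3t/4$ edges. By Lemma 2.3, the only other possibility is that $t=4$ and some family contains two S-cycles with disjoint label pairs, say $\{1,2\}$ and $\{3,4\}$.

The edges of these S-cycles form two disjoint essential cycles on $T$. So exactly two families join $v_1$ to $v_2$, and exactly two join $v_3$ to $v_4$. Since $M(r_2)$ has nonempty boundary, Lemma 2.2 shows that $\{2,3\}$ and $\{4,1\}$ are not both label pairs of S-cycles. We may assume that $\{4,1\}$ is not.

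As $T$ separates, each positive family of $\Gamma_A$ has *type I*, with label pairs among $\{1,2\},\{3,4\}$, or *type II*, with label pairs among $\{2,3\},\{4,1\}$. We note two facts.

- By Lemma 2.4, the sheaves of type I at $u$ contain in total at most two ends with each label.
- By Lemma 2.3(2), a family of type II has at most one $\{4,1\}$-edge, and hence at most three edges.

(1) A full vertex has at least eight ends labeled 1 or 4. At most four of them lie in sheaves of type I, and at most two in any one such sheaf. The rest lie in distinct sheaves of type II. Hence $k(u)\ge6$.

(2) Three sheaves contain at most $8+3<12$ ends.

(3) Suppose $k(u)\le2$. Then $\Delta=4$, $\nu(u)=8=2t$, and $u$ has two sheaves of type I with four ends each. We shall find a strip of width $2a$, contradicting Corollary 3.4.

CASE 1. *$u$ is not an S-vertex.*

By (6.1), $g^+\ge8$ and $g^-\le4$. The negative families of $\Gamma_T$ are therefore the four found above. They are complete, because every vertex of $\Gamma_A$ has at least eight positive ends. There are $12=3t$ families in all, so they triangulate $T$.

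A triangle has an even number of negative sides. So on each side of the cycle through $v_1$ and $v_2$ there is a triangle made of the two families of that cycle and a loop. The two loops are at different vertices, since otherwise $v_1$ or $v_2$ would have only $2a$ ends. The two triangles give the required strip.

CASE 2. *$u=u_x$ is an S-vertex.*

By Lemma 3.1, the negative edges at $u$ form four S-cycles in $\Gamma_T$. Their ends at $u$ are what remains of the sixteen ends after two blocks of four are deleted. So their labels read $1,2,3,4,1,2,3,4$ in cyclic order.

By Lemma 2.5, each of these S-cycles consists of two loops, and there is one at each $v_j$. All loops of $\Gamma_T$ are then essential, since otherwise an innermost one would be trivial. The edges from $v_1$ to $v_2$ lie in a single strip, of width $m$ say.

Of the four ends labeled $x$ at $v_1$, two belong to the S-cycle. The other two come from the sheaves at $u$, so they lie in the strip. Passing from one corner of the S-cycle to the other through the strip, we therefore meet exactly $3a$ ends. These are the $m$ ends in the strip and the ends of some loops. By Lemma 2.3 there are at most $a/2$ such loops. Hence $m\ge2a$, and the strip has width $2a$. □

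**Proposition 6.3.** *The case $t\ge3$ does not occur.*

*Proof.* Collapse the components of $\partial A$ to two marked points on a sphere. Let $G^+$ be the graph with the vertices of $\Gamma_A$ and one edge for each positive family. The valency of $u$ in $G^+$ is $k(u)$. If $G^+$ were connected, every vertex would be full, and there would be at least $3a$ edges, which is too many.

So some disk, with boundary disjoint from $G^+$, contains part of $G^+$ and at most one marked point. An innermost such disk $D$ contains exactly one component $G$. Suppose $G$ has $f$ edges and $q$ vertices, of which $b$ are not full. Each of these $b$ vertices is joined by a negative edge to a vertex outside $D$. We may therefore shrink $D$ so that they lie on $\partial D$ and the others lie in its interior.

Suppose $b=q$. Every edge then cuts off a piece of $D$ without a marked point. If some such piece contains a vertex other than the ends of its edge, take an innermost one, and let $u$ be such a vertex in it. Otherwise let $u$ be any vertex. Each edge at $u$ is parallel to one of the two adjacent segments of $\partial D$. Thus $k(u)\le2$, contrary to Lemma 6.2(3).

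So there is a full vertex, and (6.1) gives $g^-\ge2t$ and $g^+\le t$. Every vertex $u$ other than an S-vertex now has $p(u)\ge3t$. The vertices of $G$ are parallel, so at most one of them is an S-vertex. By Lemma 6.2,
$$2f\ge6(q-b)+4b-1=6q-2b-1.$$

On the other hand, double $D$ along its boundary. The double of $G$ has $2q-b$ vertices and $2f$ edges, on a sphere with at most two marked points. It has no unmarked monogons, and at most $b$ unmarked bigons, one for each segment of $\partial D$. Therefore
$$2f\le3(2q-b)-2+b=6q-2b-2,$$
a contradiction. □

Combining this with §§4 and 5, we obtain the classification.

**Theorem 6.4.** *Under the hypotheses of Theorem 1.1, one of the following holds, and in each case $M$ is determined.*

1. *$t=1$, $a=2$ and $\Delta=4$.*
2. *$t=2$, $\Gamma_T$ has no loops, and $\Delta=4$.*
3. *$t=a=2$, $\Gamma_T$ has loops, and $\Delta=4$.*
4. *$t=a=2$, $\Gamma_T$ has loops, and $\Delta=5$.* □

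## §7. The examples

Let $N$ be the exterior of the three-component chain link, with the slope conventions of [MP]. By [MP, §1.1 and Theorem 1.1], the manifolds $M_1,M_2,M_3$ are $N(1)$, $N(-1/2)$, $N(-4)$, and they are hyperbolic. The table below gives the JSJ decompositions of six further fillings, taken from [MP, Theorem 1.2 and Table 1].

Here $\Sigma$ is a pair of pants. The space $D(p,q)$ is Seifert fibered over the disk with exceptional fibers of orders $p$ and $q$. The space $C$ is Seifert fibered over the annulus with one exceptional fiber, of order 2.

| Manifold | $r_1$ | $M_i(r_1)$ | $r_2$ | $M_i(r_2)$ | $\Delta$ |
|---|---|---|---|---|---|
| $M_1$ | $1$ | $\Sigma\times S^1$ with two boundary tori identified | $-3$ | $D(2,2)\cup C$ | 4 |
| $M_2$ | $0$ | $D(2,3)\cup C$ | $-4$ | $D(2,3)\cup C$ | 4 |
| $M_3$ | $-1/2$ | $D(2,3)\cup C$ | $-3$ | $D(2,3)\cup C$ | 5 |

In each filling the gluing torus is essential, and the piece containing the boundary has an essential vertical annulus with both ends on that boundary. So Theorem 6.4 applies to each row, with the slopes in either order.

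*Proof of Theorem 1.1.* A component of the Whitehead link bounds a disk meeting the other component twice. It also bounds a once-punctured torus missing the other component. Hence the longitudinal filling of $M_1$ contains a nonseparating annulus and a nonseparating torus, each meeting the solid torus once.

This filling is $M_1(r_1)$. Indeed, $M_1(r_1)$ contains a nonseparating torus, and only the longitudinal filling has first Betti number 2. Since $M_1(r_1)$ is irreducible and $\partial$-irreducible, both surfaces are essential.

For the ordered pair $(r_1,r_2)$ we thus have $a=1$, which is case (2) of Theorem 6.4, so $t=2$. For the pair $(r_2,r_1)$ we have $t=1$, which is case (1), so $a=2$. Therefore the manifold in both cases (1) and (2) is $M_1$, and $M_1(r_2)$ contains an essential annulus and an essential torus each meeting $J_2$ twice.

The first two links have linking numbers $0$ and $\pm3$, so $M_2$ is not homeomorphic to $M_1$. With its slopes in either order, $M_2$ must then fall under case (3). Likewise $M_3$, for which $\Delta=5$, falls under case (4). This identifies the remaining two manifolds. In both cases $a=t=2$, which gives the stated intersection numbers. □
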